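\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\eps}{\varepsilon}

\title[A shift theorem in hybrid Besov spaces]{A shift theorem for elliptic problems in Besov spaces of hybrid regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besov spaces of hybrid regularity describe the best $N$-term approximation by tensor-product wavelets. We prove an elliptic shift theorem in these spaces which is limited neither by the dimension nor by the singularities of the domain. A well-posed second-order elliptic system on a Lipschitz polytope in $\mathbb{R}^n$, with mixed boundary conditions and piecewise smooth coefficients, is an isomorphism from $\Bf^{1,s,\tau}_\tau$ onto $\Bf^{-1,s,\tau}_\tau$, $\frac1\tau=s+\frac12$, for every $s>0$. For a fixed $s$, coefficients of finite hybrid regularity suffice. On the cube, the inverse of the stiffness matrix in a sufficiently regular wavelet basis is therefore bounded on $\ell^\tau$, and the solution has exactly the approximation rate of the right-hand side. On general polytopes, we obtain conforming spline approximations whose rates do not depend on $n$.
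\end{abstract}

\maketitle

\section{Introduction}

An adaptive wavelet method solves an elliptic equation $\Ac u=f$ at the rate of the best $N$-term approximation of $u$, cf.\ \cite{CDD01}. This rate is a property of the unknown solution. To predict it, one needs a regularity theorem which reads it off from the data. The ideal statement would be that $u$ is approximable at the rate $N^{-s}$ in $H^1$ if and only if $f$ is approximable at this rate in $H^{-1}$.

For isotropic wavelets, this question leads to the classical Besov regularity of solutions, see e.g.\ \cite{DD97,Han15}. Here, the ideal statement fails on polytopes of dimension $n\ge3$. A singularity $r^\beta$ along an edge of dimension $n-2$ arises from smooth data, and it limits the rate to $\beta/(n-2)$.

Tensor-product wavelets can resolve an edge by long and thin supports. Their approximation spaces were described by Nitsche \cite{Nit06} for $L^2$ and $H^1$, and by Harbrecht and von Rickenbach \cite{HvR24} for $H^q$ with $q$ of either sign. They are interpolation spaces between $H^q$ and the Besov spaces of hybrid regularity $\Bf^{q,s,\tau}_\tau$ from \cite{BHW23}. It is also shown in \cite{HvR24} that these wavelets are never slower than isotropic ones, and \cite{SS08} provides an adaptive algorithm on product domains. It remains to find out which solutions belong to these spaces.

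The known answers pass through anisotropic weighted Sobolev spaces. Building on \cite{Nit05}, Dauge and Stevenson \cite{DS10} proved a dimension-independent rate for Poisson's equation on the $n$-cube with a smooth right-hand side. Chegini, Dahlke, Friedrich, and Stevenson \cite{CDFS13} constructed piecewise tensor-product bases and verified the required regularity for problems of Poisson type on polytopes of dimension two and three. Anisotropic regularity for general systems in these two dimensions is due to Costabel, Dauge, and Nicaise \cite{CDN12}. In these results, the data must have high Sobolev regularity away from the boundaries of the patches. They thus give sufficient conditions, but no characterisation of the solutions which are approximable at a given rate.

In this article, we prove the ideal statement for tensor-product wavelets. Our main result, Theorem~\ref{thm:shift}, says that
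\[
\Ac:\Bf^{1,s,\tau}_\tau(\Omega)\to\Bf^{-1,s,\tau}_\tau(\Omega),\qquad \frac1\tau=s+\frac12,
\]
is an isomorphism. It holds on every Lipschitz polytope in every dimension, for systems, mixed boundary conditions, and transmission problems. The rate $s$ is restricted only by the regularity of the coefficients and of the wavelets which define the spaces, and the latter can be chosen at will. No singular exponent enters. On the cube, it follows that $u$ and $f$ belong to the same approximation classes (Theorem~\ref{thm:cube}). On polytopes, conforming splines of order $d$ realise the rate $\min\{s,d-1\}$ for $s\neq d-1$ (Theorem~\ref{thm:spline}).

The key step is to show that the solution operator maps a smooth bump on a box of arbitrary shape and position to a sum of such bumps, with coefficients in $\ell^\gamma$ for every $\gamma>0$. Smoothness is obtained by deforming the problem along flows which are adapted to the box. This combines the parameter trick for parabolic equations \cite{Ang90} with conormal regularity \cite{Mel93}, in the spirit of the commutator criterion in \cite{Bea77}. Summability is obtained from the higher integrability estimate of Meyers \cite{Mey63}. The gain in that estimate may be tiny, but it only has to beat a bounded number of intervals per scale and direction. The passage from bumps to function spaces follows the atomic method of \cite{FJ90}.

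Section~\ref{sec:wav} fixes the wavelets, and Section~\ref{sec:spaces} the domains and function spaces. The action of the solution operator on bumps is analysed in Section~\ref{sec:T}. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:concl} concludes.

We write $A\lesssim B$ if $A\le CB$ with a constant that is independent of levels, positions, boxes, and the functions being estimated, and $A\sim B$ if also $B\lesssim A$. Constants may depend on the dimension $n\ge2$. We put $\square:=[0,1]^n$. The numbers $s\geq0$ and $\tau\le2$ are always related by $\frac1\tau=s+\frac12$. For a multiindex, $\alpha\le M$ means that $\alpha_i\le M$ for all $i$.

\section{Wavelet Bases}\label{sec:wav}

\subsection{Univariate Wavelet Bases}
We consider indices $\lambda$ with a level $|\lambda|\ge j_0$ and a closed interval $I_\lambda\subseteq[0,1]$ of length $\sim2^{-|\lambda|}$, such that each point lies in $\Oc(1)$ intervals per level.

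\begin{definition}
A family $(f_\lambda)$ has \emph{order} $r$ if $f_\lambda$ is supported in $I_\lambda$, if $|f_\lambda|\lesssim2^{|\lambda|/2}$, and if all but $\Oc(1)$ of the $f_\lambda$ per level are orthogonal to the polynomials of degree less than $r$. It is \emph{$r$-regular} if, in addition, $f_\lambda\in C^r([0,1])$ and $|f_\lambda^{(k)}|\lesssim2^{|\lambda|(k+1/2)}$ for $k\le r$.
\end{definition}

A \emph{wavelet basis} with Dirichlet set $\Gamma\subseteq\{0,1\}$ is a pair of biorthogonal Riesz bases $(\psi_\lambda)$, $(\tilde\psi_\lambda)$ of $L^2([0,1])$, supported in $I_\lambda$ and bounded by $C2^{|\lambda|/2}$, with the following properties:
\begin{enumerate}
\item $(2^{-|\lambda|}\psi_\lambda)$ is a Riesz basis of $\{v\in H^1([0,1]):v|_\Gamma=0\}$;
\item $\int\tilde\psi_\lambda=0$ whenever $|\lambda|>j_0$ and $I_\lambda\cap\Gamma=\emptyset$.
\end{enumerate}
The basis has order $d$ if $(\tilde\psi_\lambda)$ has order $d$, and it is $M$-regular if both families are. There are $M$-regular bases for every $M$, see \cite{CDV93,MP98}. For spline bases, see \cite{Pri10}.

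For $|\lambda|>j_0$, let $\eta_\lambda(y):=2^{|\lambda|}\int_y^1\tilde\psi_\lambda$, unless $1\in I_\lambda\cap\Gamma$, in which case $\eta_\lambda(y):=-2^{|\lambda|}\int_0^y\tilde\psi_\lambda$. On the level $j_0$, let $\eta_\lambda:=0$. If the basis has order $d$, then $(\eta_\lambda)$ has order $d-1$. Integration by parts gives
\begin{equation}\label{eq:eta}
2^{|\lambda|}\langle v,\tilde\psi_\lambda\rangle=\langle v',\eta_\lambda\rangle\qquad\text{for }|\lambda|>j_0\text{ and }v|_\Gamma=0 .
\end{equation}

\subsection{Tensor-Product Wavelet Bases}
Take a wavelet basis with Dirichlet set $\Gamma_i$ in the $i$-th direction. For $\bl=(\lambda_1,\dots,\lambda_n)$, we put $|\bl|_\infty:=\max_i|\lambda_i|$ and
\[
\psi_\bl:=\psi_{\lambda_1}\otimes\dots\otimes\psi_{\lambda_n},\qquad
\psi^1_\bl:=2^{-|\bl|_\infty}\psi_\bl,
\]
and we define $\tilde\psi_\bl$ like $\psi_\bl$. By \cite{GO95}, $(\psi^1_\bl)$ is a Riesz basis of the space of all $v\in H^1(\square)$ which vanish on the faces $\{y_i\in\Gamma_i\}$.

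Let $Dv:=(v,\partial_1v,\dots,\partial_nv)$, and let $e_0,\dots,e_n$ be the corresponding unit vectors. If $|\bl|_\infty=j_0$, we put $\theta_\bl:=2^{j_0}\tilde\psi_\bl e_0$. Otherwise, we choose $i$ with $|\lambda_i|=|\bl|_\infty$ and obtain $\theta_\bl$ from $\tilde\psi_\bl e_i$ by replacing the factor $\tilde\psi_{\lambda_i}$ with $\eta_{\lambda_i}$. For $v$ as above, \eqref{eq:eta} yields
\begin{equation}\label{eq:theta}
2^{|\bl|_\infty}\langle v,\tilde\psi_\bl\rangle=\langle Dv,\theta_\bl\rangle .
\end{equation}

We call a multivariate family \emph{$r$-regular} if it is a finite sum of families of the form $(c_\bl\,f^1_{\lambda_1}\otimes\dots\otimes f^n_{\lambda_n}\,e)$, with bounded scalars $c_\bl$, a fixed vector $e$, and $r$-regular univariate factors. For $M$-regular wavelets, $(\psi_\bl)$, $(\tilde\psi_\bl)$, $(\theta_\bl)$, and $(D\psi^1_\bl)$ are all $(M-1)$-regular.

\subsection{Auxiliary Results}

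\begin{definition}
Let $R=R_1\times\dots\times R_n\subseteq\square$ be a closed box with side lengths $\delta=(\delta_1,\dots,\delta_n)$. An \emph{$M$-bump} on $R$ is a function $b$ on $\square$, supported in $R$, whose derivatives $\partial^\alpha b$, $\alpha\le M$, are continuous on $\square$ and satisfy $|\partial^\alpha b|\le|R|^{-1/2}\delta^{-\alpha}$.
\end{definition}

Bumps may be vector- or matrix-valued. They need not vanish on $\partial\square$, and no moment condition is imposed. The members of an $r$-regular family are bounded multiples of $r$-bumps.

\begin{lemma}\label{lm:coef}
Let $(f^i_\lambda)$ have order $r_i$, where $1\le r_i\le M$. Uniformly for all $M$-bumps $b$, the sequence $(\langle b,f^1_{\lambda_1}\otimes\dots\otimes f^n_{\lambda_n}\rangle)_\bl$ is bounded in $\ell^\tau$ if $s<\min_ir_i$. It is bounded in the weak space $\ell^{\tau,\infty}$ if $s=r_k$ for one $k$ and $s<r_i$ for all $i\ne k$.
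\end{lemma}

\begin{proof}
Let $\delta_i\sim2^{-k_i}$. In the $i$-th direction, only those indices matter for which $I_\lambda$ meets $R_i$. There are $\Oc(\max\{1,2^{j-k_i}\})$ of them on the level $j$. Call such an index ordinary if $|\lambda|>k_i$ and $f^i_\lambda$ has $r_i$ vanishing moments. Then $f^i_\lambda$ has an antiderivative of order $r_i$ which is bounded by $C2^{|\lambda|(1/2-r_i)}$ and which vanishes outside $I_\lambda$ and, to order $r_i$, at both ends of $I_\lambda$. We integrate by parts in all directions with an ordinary index. This bounds the coefficient by $C\prod_ia_i(\lambda_i)$, where
\[
a_i(\lambda):=\begin{cases}2^{-(r_i+1/2)(|\lambda|-k_i)},&\lambda\text{ ordinary},\\ 2^{-||\lambda|-k_i|/2},&\text{otherwise}.\end{cases}
\]
The second case concerns $\Oc(1)$ indices per level. Hence $a_i$ is bounded in $\ell^\tau$ for $s<r_i$, and in $\ell^{\tau,\infty}$ for $s=r_i$. Finally, we use
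\begin{equation}\label{eq:weak}
\#\{(\lambda,\mu):|a(\lambda)a'(\mu)|>t\}\le t^{-\tau}\|a\|^\tau_{\ell^{\tau,\infty}}\|a'\|^\tau_{\ell^\tau}.\qedhere
\end{equation}
\end{proof}

For $\tau\le1$, a matrix is bounded on $\ell^\tau$ as soon as its columns are uniformly bounded in $\ell^\tau$, cf.\ \cite[Lemma~2.1]{HvR24}. We will use this fact repeatedly.

\begin{lemma}\label{lm:gram}
Let $r\ge1$. The matrix of inner products between two $r$-regular families is bounded on $\ell^\tau$ for $0\le s<r$.
\end{lemma}

\begin{proof}
For $\tau\le1$, Lemma~\ref{lm:coef} bounds the columns and the rows in $\ell^\tau$. This includes $\tau=1$. Hence the matrix is bounded on $\ell^1$ and $\ell^\infty$, and we interpolate.
\end{proof}

\section{Function Spaces}\label{sec:spaces}

\subsection{Patches}
Let $\Omega\subseteq\mathbb{R}^n$ be a bounded Lipschitz domain.

\begin{definition}
A \emph{cubical chart} consists of a finite set $\Wc$, a continuous injection $y=(y_w)_{w\in\Wc}:\overline\Omega\to[0,1]^\Wc$, and finitely many closed \emph{patches} $\Omega_p$ which cover $\overline\Omega$, such that $y$ maps each $\Omega_p$ onto an $n$-dimensional face of $[0,1]^\Wc$ by a diffeomorphism that is smooth up to the boundary.
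\end{definition}

The \emph{faces} of a patch are the preimages of the faces of its image. On a face, each coordinate $y_w$ is either \emph{free} or \emph{fixed} at $0$ or $1$. The map $y$ is Lipschitz, since it is continuous and patchwise smooth. For the cube, we take $y(x)=x$. For polytopes, we use the standard cubical subdivision of a simplicial complex, cf.\ \cite{BP02}.

\begin{lemma}
Every conforming triangulation of a Lipschitz polytope gives rise to a cubical chart whose patches subdivide the simplices.
\end{lemma}

\begin{proof}
Let $\Wc$ be the set of vertices, let $b_w$ be the hat functions, and put $y_w:=b_w/\max_vb_v$. This map is continuous, and it is inverted by $x=\sum_wy_ww/\sum_wy_w$. For an $n$-simplex $K$ with vertex $v$, it maps the patch $\{x\in K:b_v(x)=\max_wb_w(x)\}$ projectively onto the face on which $y_v=1$, the other vertices of $K$ are free, and the remaining coordinates vanish.
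\end{proof}

We fix a cubical chart. Through the free coordinates, a function $v$ on $\Omega$ is identified with a tuple $(v_p)$ of functions on $\square$. A bump on $\Omega$ is a bump on one patch, extended by zero. We write $L$ for the space $\bigoplus_pL^2(\square)$, with the appropriate number of components, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for its inner product and norm. The operator $D$ acts patchwise, so that $|Dv|\sim|v|+|\nabla v|$.

Let $\Gamma_D\subseteq\partial\Omega$ be a possibly empty union of $(n-1)$-dimensional faces. The energy space is
\[
V:=\{v\in H^1(\Omega)^m:v=0\text{ on }\Gamma_D\}.
\]
Wavelet expansions of vector-valued functions are taken componentwise.

\subsection{Besov Spaces}
We fix $M\ge2$ and use, on every patch, an $M$-regular wavelet basis without Dirichlet conditions.

\begin{definition}
The spaces $\Bf^{0,s}\subseteq L$ and $\Bf^{1,s}\subseteq V$ are given by the finiteness of
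\[
\|v\|_{\Bf^{q,s}}:=\big\|\big(2^{q|\bl|_\infty}\langle v_p,\tilde\psi_\bl\rangle\big)_{p,\bl}\big\|_{\ell^\tau},\qquad q\in\{0,1\}.
\]
The space $\Bf^{-1,s}\subseteq V'$ consists of the functionals $f=\langle F,D\,\cdot\,\rangle$ with $F\in\Bf^{0,s}$. Its quasi-norm is the infimum of $\|F\|_{\Bf^{0,s}}$ over all such $F$.
\end{definition}

For $q=0,1$, these are patchwise the spaces $\Bf^{q,s,\tau}_\tau$ of \cite{BHW23,HvR24}. On the cube, $\Bf^{-1,s}$ has an analogous description by wavelet coefficients, see \eqref{eq:ident} below.

\begin{lemma}\label{lm:spaces}
Let $0\le s<M-1$.
\begin{enumerate}
\item For an $(M-1)$-regular family $(f_\bl)$ on a patch, the maps $G\mapsto(\langle G,f_\bl\rangle)$ and $(c_\bl)\mapsto\sum c_\bl f_\bl$ are bounded from $\Bf^{0,s}$ to $\ell^\tau$ and from $\ell^\tau$ to $\Bf^{0,s}$, respectively.
\item $\|v\|_{\Bf^{1,s}}\sim\|Dv\|_{\Bf^{0,s}}$ for $v\in V$.
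\item If $s\le s'\le s+\frac1{2n}$ and $s'<M-1$, then $\|v\|_{\Bf^{0,s'}}\lesssim\|v\|_{\Bf^{1,s}}$ and $\|\langle g,\cdot\rangle\|_{\Bf^{-1,s'}}\lesssim\|g\|_{\Bf^{0,s}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma~\ref{lm:gram}. Part (2) follows from (1), applied to $(\theta_\bl)$ by means of \eqref{eq:theta} and to $(D\psi^1_\bl)$. For (3), note that $(2^{-|\bl|_\infty})_\bl\in\ell^{2n}$. H\"older's inequality gives the first estimate. Together with (1), it also gives the second, since on each patch
\[
\langle g,\varphi\rangle=\sum_\bl\langle g,\psi_\bl\rangle\langle\tilde\psi_\bl,\varphi\rangle=\Big\langle\sum_\bl2^{-|\bl|_\infty}\langle g,\psi_\bl\rangle\theta_\bl,\,D\varphi\Big\rangle.\qedhere
\]
\end{proof}

\subsection{Multipliers}
For $0<\varrho\le1$, let $\Mf^\varrho$ consist of all sums $A=\sum_kc_k|R_k|^{1/2}b_k$, where $b_k$ is an $M$-bump on $R_k$ and $(c_k)\in\ell^\varrho$. The quasi-norm is the infimum of $\|(c_k)\|_{\ell^\varrho}$. Such an $A$ is continuous on each closed patch, and it may jump between patches. The class contains all patchwise smooth functions. It also contains those which belong patchwise to the space $\Bf^{0,1/\varrho,\varrho}_\varrho$ of \cite{HvR24}, i.e., whose coefficients with respect to $L^\infty$-normalised wavelets are in $\ell^\varrho$.

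Let $\chi\in C_c^\infty((-1,1))$ be equal to one near zero. For $x_0\in\overline\Omega$, we put $\chi_r:=\prod_w\chi\big((y_w-y_w(x_0))/r\big)$.

\begin{lemma}\label{lm:mult}
Let $A\in\Mf^\varrho$.
\begin{enumerate}
\item If $0\le s<M-1$ and $\tau\ge\varrho$, then $\|AG\|_{\Bf^{0,s}}\lesssim\|A\|_{\Mf^\varrho}\|G\|_{\Bf^{0,s}}$.
\item If $A_p(x_0)=0$ for all patches containing $x_0$, then $\|\chi_rA\|_{\Mf^\varrho}\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$, $b'$ be $M$-bumps on $R$, $R'$. By the Leibniz rule, $(|R|^{1/2}b)(|R'|^{1/2}b')$ equals $C|R\cap R'|^{1/2}$ times an $M$-bump on $R\cap R'$. Hence $\Mf^\varrho$ is an algebra. Moreover, $A\psi_\bl$ is an $\ell^\varrho$-combination of $M$-bumps. For $\tau\le1$, (1) thus follows from Lemma~\ref{lm:coef}. It is obvious for $\tau=2$, and we interpolate.

For small $r$, the function $\chi_r$ vanishes on the patches which do not contain $x_0$, and it is uniformly bounded in $\Mf^\varrho$. Split $A=A'+A''$ into a finite sum and a tail of quasi-norm at most $\eps$. On the patches containing $x_0$,
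\[
\chi_rA=\chi_r\big(A'-A'(x_0)\big)+\chi_r\big(A''-A''(x_0)\big).
\]
For fixed $A'$, the first term has quasi-norm $\Oc(r)$. The second one has quasi-norm $\lesssim\eps$, uniformly in $r$. This proves (2).
\end{proof}

\section{The Solution Operator}\label{sec:T}

\subsection{The Elliptic Problem}
For a bounded real matrix function $A$, let
\[
a(u,v):=\langle ADu,Dv\rangle,\qquad \Ac:V\to V',\quad\Ac u:=a(u,\cdot).
\]
Every second-order system in divergence form, including terms of lower order, takes this form in patch coordinates. We assume that
\begin{equation}\label{eq:E}
a(v,v)\ge c\|v\|_{H^1(\Omega)}^2-C\|v\|_{L^2(\Omega)}^2\quad\text{for all }v\in V,\qquad\Ac\text{ is injective},
\end{equation}
with $c>0$. By the Fredholm alternative, $\Ac$ is then an isomorphism. Condition \eqref{eq:E} is preserved by transposition of $A$ and by small perturbations in $L^\infty$. We define the bounded operator
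\[
T:L\to L,\quad TF:=Du,\qquad\text{where }a(u,v)=\langle F,Dv\rangle\text{ for all }v\in V.
\]
Its adjoint is the corresponding operator for $A^\intercal$. In the remainder of this section, $A$ is smooth on each closed patch.

\subsection{Smoothness along Flows}
For an interval $I\subseteq[0,1]$ with centre $c$ and length $\delta$, let
\[
\sigma_I(y):=\min\{y,\,1-y,\,\delta+|y-c|\}.
\]
Given a bump on a box $R$ in some patch, we let $R_w$ be the side of $R$ in the direction $w$ if $y_w$ is free on this patch, and $R_w:=[0,1]$ otherwise. We abbreviate $\sigma_w:=\sigma_{R_w}(y_w)$ and $\sigma^\alpha:=\prod_w\sigma_w^{\alpha_w}$.

\begin{lemma}\label{lm:flow}
For every $M$-bump $b$, every patch $p$, and every $\alpha\le M$ in the free directions of $p$, we have $\|\sigma^\alpha\partial^\alpha(Tb)_p\|_{L^2(\square)}\lesssim1$.
\end{lemma}

\begin{proof}
With the centre $c$ and the length $\delta$ of $R_w$, let
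\[
z_w(y):=\Big(\frac1y+\frac1{1-y}+\frac1{\sqrt{\delta^2+(y-c)^2}}\Big)^{-1}.
\]
This function is smooth on $[0,1]$ and vanishes at both ends. The $k$-th derivative of $1/z_w$ is $\Oc(\sigma_w^{-1-k})$. Therefore,
\begin{equation}\label{eq:z}
z_w\sim\sigma_w,\qquad|z_w^{(k)}|\lesssim\sigma_w^{1-k}.
\end{equation}
Let $Z_w:=z_w(y_w)\partial_{y_w}$, which is zero on the patches where $y_w$ is fixed. These fields commute. By \eqref{eq:z}, all functions $Z_w^kz_w'$ are bounded, uniformly in $R$. We have $z_w^{k+1}\partial^{k+1}=(Z_w-kz_w')z_w^k\partial^k$. Hence each of the operators $z^\alpha\partial^\alpha$ is a combination of the $Z^\beta$, $\beta\le\alpha$, with uniformly bounded coefficients, and vice versa. Since $z_w\lesssim|R_w|$ on $R_w$, we infer that
\begin{equation}\label{eq:Zdata}
\|Z^\alpha A\|_{L^\infty}\lesssim1,\qquad\|Z^\alpha b\|\lesssim1,\qquad\alpha\le M,
\end{equation}
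and it suffices to show that $\|Z^\alpha Tb\|\lesssim1$.

Let $\phi_w(t_w,\cdot)$ be the flow of $z_w$. For $t\in\mathbb{R}^\Wc$, the map $(y_w)_w\mapsto(\phi_w(t_w,y_w))_w$ preserves every face of $[0,1]^\Wc$. It thus induces a bi-Lipschitz map $\Phi_t$ of $\overline\Omega$ which preserves all patches and faces. In particular, $v\mapsto v\circ\Phi_t$ is an automorphism of $V$.

On a patch, let $J_w:=\partial_y\phi_w(t_w,y_w)$ for the free directions, let $J$ be their product, and let $\Lambda_t$ be the diagonal matrix with the entries $1$ and $J_w$. Then $D(v\circ\Phi_t)=\Lambda_t\,(Dv)\circ\Phi_t$. Let $Du=Tb$ and $u_t:=u\circ\Phi_t$. A change of variables shows that
\[
\langle A_tDu_t,Dv\rangle=\langle b_t,Dv\rangle\quad\text{for all }v\in V,
\]
where
\[
A_t:=J\Lambda_t^{-1}(A\circ\Phi_t)\Lambda_t^{-1},\qquad b_t:=J\Lambda_t^{-1}(b\circ\Phi_t).
\]
The operators $\Ac_t:V\to V'$ which belong to $A_t$ are invertible and depend smoothly on $t$. The map $t\mapsto b_t\in L$ has continuous derivatives $\partial_t^\alpha$ for $\alpha\le M$. Hence so has $t\mapsto u_t\in V$.

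Since $\partial_{t_w}J_w=z_w'(\phi_w)J_w$, the $t$-derivatives of $J_w^{\pm1}$ at $t=0$ are polynomials in the functions $Z_w^kz_w'$. Together with \eqref{eq:Zdata}, this bounds $\partial_t^\alpha A_t$ in $L^\infty$ and $\partial_t^\alpha b_t$ in $L$ at $t=0$, uniformly in $b$. The derivatives of $\Ac_t^{-1}$ at $t=0$ are sums of products of $\Ac^{-1}$ and derivatives of $\Ac_t$. Thus $\|\partial_t^\alpha u_t|_{t=0}\|_V\lesssim1$. In the sense of distributions on each open patch, we finally have
\[
Z^\alpha Du=\partial_t^\alpha\big((Du)\circ\Phi_t\big)\big|_{t=0}=\partial_t^\alpha\big(\Lambda_t^{-1}Du_t\big)\big|_{t=0},
\]
and the right-hand side is uniformly bounded in $L$.
\end{proof}

\subsection{Decay across Scales}
We first recall the estimate of Meyers in the form we need. Functions are extended by zero outside $\Omega$.

\begin{lemma}\label{lm:meyers}
There are $q>2$ and $r_0>0$ with the following property. If $x\in\overline\Omega$, $r\le r_0$, and $u\in V$ satisfies $a(u,v)=0$ for all $v\in V$ supported in $B(x,2r)$, then
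\[
\|Du\|_{L^q(B(x,r))}\lesssim r^{n/q-n/2}\|Du\|_{L^2(B(x,2r))}.
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $h$, centred in $\overline\Omega$, with $2B\subseteq B(x,2r)$. Let $\zeta$ be a cut-off function for $B$ which is supported in $2B$. Put $\bar u:=0$ if $2B$ meets $\Gamma_D$, and let $\bar u$ be the mean of $u$ over $\Omega\cap2B$ otherwise. With $v:=u-\bar u$, we have $\zeta v,\zeta^2v\in V$ and $a(v,\zeta^2v)=-a(\bar u,\zeta^2v)$. Moreover,
\[
|a(\zeta v,\zeta v)-a(v,\zeta^2v)|\lesssim h^{-1}\|\zeta Dv\|\,\|v\|_{L^2(2B)}+h^{-2}\|v\|^2_{L^2(2B)}.
\]
Applying \eqref{eq:E} to $\zeta v$ and absorbing $\|\zeta Dv\|$, we obtain
\[
\|Du\|_{L^2(B)}\lesssim h^{-1}\|v\|_{L^2(2B)}+h^{n/2}|\bar u|.
\]
If $2B$ meets $\Gamma_D$, then $\Gamma_D\cap3B$ has surface measure $\gtrsim h^{n-1}$. In both cases, the Sobolev--Poincar\'e inequality therefore gives, with $t:=2n/(n+2)$ and a fixed $C$,
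\[
\Big(h^{-n}\int_B|Du|^2\Big)^{1/2}\lesssim\Big(h^{-n}\int_{CB}|Du|^t\Big)^{1/t}.
\]
After enlarging $C$, this holds for all balls with $CB\subseteq B(x,2r)$. Gehring's lemma \cite[Chapter~V, Proposition~1.1]{Gia83} states that such a family of inequalities with $t<2$ implies the asserted estimate, with a $q>2$ that depends only on $n$, $t$, and the constants.
\end{proof}

Fix a patch $p$, a coordinate $y_w$ that is free on $p$, and $a_w\in[0,1]$. If $y_v$ is fixed on $p$, let $a_v$ be its value. We put
\[
\omega(x):=\max\big\{|y_v(x)-a_v|:v=w\text{ or }y_v\text{ is fixed on }p\big\},\qquad x\in\overline\Omega.
\]
This function is Lipschitz, uniformly in $a_w$, and it equals $|y_w-a_w|$ on $\Omega_p$.

\begin{lemma}\label{lm:decay}
There is an $\eps>0$ such that, for every bump $b$ and every $\omega$ as above, there exists $h_*>0$ with
\[
\|Tb\|_{L^2(\{\omega\le h\})}\lesssim(h/h_*)^\eps,\qquad\|Tb\|_{L^2(\{\omega\ge h\})}\lesssim(h_*/h)^\eps\qquad\text{for all }h>0.
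\]
\end{lemma}

\begin{proof}
The maximum in $\omega$ involves $|\Wc|-n+1$ coordinates, so at least one of them is free on any given patch. This implies
\begin{equation}\label{eq:slab}
|\{\omega\le h\}\cap B(x,r)|\lesssim hr^{n-1}.
\end{equation}
We claim that, with $\nu:=\frac12-\frac1q$ and $0<h\le k\le1$,
\begin{equation}\label{eq:off}
\|1_{\{\omega\le h\}}T1_{\{\omega\ge k\}}\|_{L\to L}+\|1_{\{\omega\ge k\}}T1_{\{\omega\le h\}}\|_{L\to L}\lesssim(h/k)^\nu .
\end{equation}
Let $r:=c_0k$ with a small constant $c_0$. We may assume that $h\le r$. Cover $\{\omega\le h\}$ by balls $B_i$ of radius $r$, centred in this set, such that the $2B_i$ have bounded overlap. If $c_0$ is small enough, then $\omega<k$ on $2B_i$. For $F$ supported in $\{\omega\ge k\}$, H\"older's inequality, \eqref{eq:slab}, and Lemma~\ref{lm:meyers} give
\[
\|TF\|_{L^2(B_i\cap\{\omega\le h\})}\lesssim(hr^{n-1})^\nu\|TF\|_{L^q(B_i)}\lesssim(h/r)^\nu\|TF\|_{L^2(2B_i)}.
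\]
Squaring and summing bounds the first term in \eqref{eq:off}. The second one is the adjoint of the first term for $A^\intercal$, where we take the same $q$ for $A$ and $A^\intercal$.

Let $b$ be a bump on $R$, and put $h_*:=\max_R\omega$, which is positive by \eqref{eq:slab}. The second assertion follows from \eqref{eq:off}. For the first one, we may assume that $h<h_*/4$. Choose $v$ with $\max_R|y_v-a_v|=h_*$. For $0<\xi<\frac12$, the set where $|y_v-a_v|\le\xi h_*$ covers at most the fraction $4\xi$ of $R$. Indeed, if it meets $R$, then $y_v$ is free on $R$ and $|R_v|\ge h_*/2$. Therefore, $\|b\|_{L^2(\{\omega\le\xi h_*\})}\lesssim\xi^{1/2}$. We take $\xi:=(h/h_*)^{1/2}$, split $b$ at $\omega=\xi h_*$, and apply \eqref{eq:off} to the outer part. This gives
\[
\|Tb\|_{L^2(\{\omega\le h\})}\lesssim(h/h_*)^{1/4}+(h/h_*)^{\nu/2},
\]
so that $\eps:=\nu/2$ has the desired property.
\end{proof}

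\subsection{Decomposition into Bumps}

\begin{theorem}\label{thm:bump}
Let $A$ be patchwise smooth and satisfy \eqref{eq:E}. For every $M$-bump $b$, there are $(M-1)$-bumps $b_P$ and numbers $c_P$ such that
\[
Tb=\sum_Pc_Pb_P\quad\text{in }L,\qquad\sum_P|c_P|^\gamma\le C_\gamma\quad\text{for every }\gamma>0.
\]
The constant $C_\gamma$ does not depend on $b$ or on its box.
\end{theorem}

\begin{proof}
Fix a patch $p$, number its free coordinates by $i=1,\dots,n$, and put $G:=(Tb)_p$. Let $\mathcal J_i$ be the set of maximal dyadic intervals $J$ with $8|J|\le\inf_J\sigma_i$. They tile $(0,1)$. As $\sigma_i$ has Lipschitz constant one, we have $8|J|\le\sigma_i\le18|J|$ on $J$ and $7|J|\le\sigma_i\le19|J|$ on the concentric interval $3J$. Hence the intervals $3J$ lie in $(0,1)$ and have bounded overlap. There is a partition of unity $(\chi_J)$ with $\chi_J\in C_c^\infty(3J)$ and $|\chi_J^{(k)}|\lesssim|J|^{-k}$.

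Let $c$ and $\delta$ be the centre and length of $R_i$, and let $y_J$ be the centre of $J$. Call $J$ exceptional if $\sigma_i(y_J)=\delta+|y_J-c|$ and $\delta>2|J|$. Then $|J|\sim\delta$ and $|y_J-c|\lesssim\delta$, so there are only $\Oc(1)$ exceptional intervals. Every other $J$ has an anchor $a\in\{0,1,c\}$ such that
\[
4|J|\le|y-a|\le20|J|\qquad\text{for }y\in3J.
\]
For each anchor, there are $\Oc(1)$ intervals of each length. Let $h_*$ be the number which Lemma~\ref{lm:decay} assigns to $b$, $p$, $i$, and $a$. We put
\[
\beta_i(J):=\min\{|J|/h_*,\,h_*/|J|\}^\eps,
\]
and $\beta_i(J):=1$ for exceptional $J$. Summing geometric series yields
\begin{equation}\label{eq:beta}
\sum_{J\in\mathcal J_i}\beta_i(J)^\gamma\lesssim1\qquad\text{for every }\gamma>0,
\end{equation}
whatever the values of $h_*$ are.

For $P=J_1\times\dots\times J_n$, let $\chi_P:=\chi_{J_1}\otimes\dots\otimes\chi_{J_n}$. Lemma~\ref{lm:decay} shows that
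\[
\|\chi_PG\|_{L^2}\lesssim\min_i\beta_i(J_i)\le\prod_i\beta_i(J_i)^{1/n}=:\beta(P).
\]
Let $g$ arise from $\chi_PG$ by rescaling $P$ to the unit cube while preserving the $L^2$-norm. Lemma~\ref{lm:flow} gives $\|\partial^\alpha g\|_{L^2}\lesssim1$ for $\alpha\le M$. With the weight $W(\xi):=\prod_i(1+|\xi_i|)$, the Fourier transform of $g$ thus satisfies $\|W^M\hat g\|_{L^2}\lesssim1$ and $\|\hat g\|_{L^2}\lesssim\beta(P)$. Since $W^{-3/4}\in L^2(\mathbb{R}^n)$, H\"older's inequality yields
\[
\|W^{M-1}\hat g\|_{L^1}\lesssim\|W^{M-1/4}\hat g\|_{L^2}\lesssim\beta(P)^{1/(4M)}.
\]
Hence the derivatives $\partial^\alpha g$, $\alpha\le M-1$, are continuous and obey the same bound. In other words, $\chi_PG=c_Pb_P$ with an $(M-1)$-bump $b_P$ on $3P$ and $c_P=C\beta(P)^{1/(4M)}$. We have $G=\sum_P\chi_PG$, and \eqref{eq:beta} completes the proof.
\end{proof}

\section{Regularity and Approximation of Solutions}\label{sec:main}

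\subsection{The Shift Theorem}

\begin{theorem}\label{thm:shift}
Let $\Omega\subseteq\mathbb{R}^n$ be a Lipschitz domain with a cubical chart, for instance a Lipschitz polytope. Let $0<s<M-1$ and $\varrho:=\min\{\tau,1\}$, and let $A\in\Mf^\varrho$ satisfy \eqref{eq:E}. Then $T$ is bounded on $\Bf^{0,s}$, and
\[
\Ac:\Bf^{1,s}\to\Bf^{-1,s}
\]
is an isomorphism. In particular, this holds for all $0<s<M-1$ if $A$ is patchwise smooth.
\end{theorem}

\begin{proof}
As $\Ac u=\langle ADu,D\,\cdot\,\rangle$, the operator $\Ac$ is bounded by Lemmata~\ref{lm:spaces} and~\ref{lm:mult}. By Lemma~\ref{lm:spaces}(2), the boundedness of its inverse follows from that of $T$.

Assume first that $A$ is patchwise smooth. Each wavelet is a bounded multiple of an $M$-bump. For $\tau\le1$, Theorem~\ref{thm:bump} with $\gamma=\tau$ and Lemma~\ref{lm:coef} with $r_i=M-1$ give
\[
\|T\psi_\bl\|^\tau_{\Bf^{0,s}}\lesssim\sum_P|c_P|^\tau\|b_P\|^\tau_{\Bf^{0,s}}\lesssim1.
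\]
So the wavelet matrix of $T$ is bounded on $\ell^\tau$. It is also bounded on $\ell^2$, and interpolation between $\ell^1$ and $\ell^2$ covers the remaining exponents.

For general $A$, we use the classical method of freezing coefficients. Let $F\in\Bf^{0,s}$, $Du=TF$, and $s_k:=\min\{s,\frac k{2n}\}$. We prove by induction that
\begin{equation}\label{eq:ind}
\|Du\|_{\Bf^{0,s_k}}\lesssim\|F\|_{\Bf^{0,s}}.
\end{equation}
For $k=0$, this is the boundedness of $T$ on $L$. Assume \eqref{eq:ind}, put $s':=s_{k+1}$, and fix $x_0\in\overline\Omega$.

Choose a patchwise smooth $B$ with $B_p(x_0)=A_p(x_0)$ on all patches containing $x_0$, so close to $A$ in $L^\infty$ that it satisfies \eqref{eq:E}. Its solution operator $T_B$ is bounded on $\Bf^{0,s'}$ by the first part. Let $C_r:=\chi_r(A-B)$. By Lemma~\ref{lm:mult}, we can fix $r$ such that $T_BC_r$ has norm at most $\frac12$ on both $L$ and $\Bf^{0,s'}$.

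Let $\zeta$ be a smooth function which is supported in the neighbourhood of $x_0$ where $\chi_r=1$. There, $A=B+C_r$. Write $D(\zeta v)=\zeta Dv+Kv$ with a patchwise smooth matrix $K$. For $\varphi\in V$, we test the equation with $\zeta\varphi$ and find
\[
\langle(B+C_r)D(\zeta u),D\varphi\rangle=\langle\zeta F+AKu,D\varphi\rangle+\langle K^\intercal(F-ADu),\varphi\rangle .
\]
By \eqref{eq:ind} and Lemmata~\ref{lm:spaces} and~\ref{lm:mult}, the right-hand side equals $\langle F',D\varphi\rangle$ for some $F'$ with $\|F'\|_{\Bf^{0,s'}}\lesssim\|F\|_{\Bf^{0,s}}$. Therefore,
\[
D(\zeta u)=(I+T_BC_r)^{-1}T_BF',
\]
where the Neumann series converges in $L$ and in $\Bf^{0,s'}$. Finitely many such neighbourhoods cover $\overline\Omega$. Summing over a subordinate partition of unity gives \eqref{eq:ind} for $k+1$. After finitely many steps, we reach $s_k=s$.
\end{proof}

\begin{remark}
The data may be singular anywhere in $\Omega$. For example, the functions $|R|^{-1/2}1_R$ are uniformly bounded in $\Bf^{0,s}$ for all boxes $R$, because only $\Oc(1)$ wavelets per level and direction contribute. For $\tau\le1$, the theorem thus covers arbitrary $\ell^\tau$-combinations of them, whose jumps may be dense in $\Omega$.
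\end{remark}

\subsection{Approximation Classes on the Cube}
Let $\Omega$ be the unit cube with $y(x)=x$, and take $M$-regular wavelet bases whose Dirichlet sets describe $\Gamma_D$. Then $(\psi^1_\bl)$ is a Riesz basis of $V$, with the dual basis $(2^{|\bl|_\infty}\tilde\psi_\bl)$ of $V'$. For $X\in\{V,V'\}$, let $E_N$ denote the error of the best $N$-term approximation in the respective basis. The class $\mathfrak A^t_\kappa(X)$ consists of all elements with $(N^{t-1/\kappa}E_N)_{N\ge1}\in\ell^\kappa$.

\begin{theorem}\label{thm:cube}
Under the assumptions of Theorem~\ref{thm:shift}, the stiffness matrix $\mathbf A:=[a(\psi^1_\bl,\psi^1_\bmu)]_{\bmu,\bl}$ and its inverse are bounded on $\ell^\tau$. If $\Ac u=f$, then for all $0<t<s$ and $0<\kappa\le\infty$,
\[
u\in\mathfrak A^t_\kappa(V)\quad\Longleftrightarrow\quad f\in\mathfrak A^t_\kappa(V').
\]
\end{theorem}

\begin{proof}
Let $u=\sum u_\bl\psi^1_\bl$ and $f_\bl:=f(\psi^1_\bl)$. We claim that
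\begin{equation}\label{eq:ident}
\|u\|_{\Bf^{1,s}}\sim\|(u_\bl)\|_{\ell^\tau},\qquad\|f\|_{\Bf^{-1,s}}\sim\|(f_\bl)\|_{\ell^\tau}.
\end{equation}
Indeed, $Du=\sum u_\bl D\psi^1_\bl$ and $u_\bl=\langle Du,\theta_\bl\rangle$. If $F$ represents $f$, then $f_\bl=\langle F,D\psi^1_\bl\rangle$. Conversely, $F:=\sum f_\bl\theta_\bl$ represents $f$ by \eqref{eq:theta}. So \eqref{eq:ident} follows from Lemma~\ref{lm:spaces}, and Theorem~\ref{thm:shift} gives the first assertion.

Both matrices are also bounded on $\ell^2$. By real interpolation, they are bounded on the Lorentz spaces $\ell^{\tau',\kappa}$ with $\frac1{\tau'}=t+\frac12$. For a Riesz basis of a Hilbert space, $\mathfrak A^t_\kappa$ consists precisely of the elements with coefficients in $\ell^{\tau',\kappa}$, see \cite{DeV98}.
\end{proof}

\subsection{Conforming Approximation on Polytopes}
In computations, one prefers splines of low order to $M$-regular wavelets, and the patchwise approximations have to be joined. We show that neither affects the rate, up to the saturation order of the splines.

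Let $S_j$ be the space of splines of order $d\ge2$ on the uniform grid of width $2^{-j}$ in $[0,1]$. We take a wavelet basis of order $d$ without Dirichlet conditions whose functions up to the level $j$ span $S_j$, cf.\ \cite{Pri10}. By locality, each of these wavelets is a combination of $\Oc(1)$ B-splines. A \emph{tensor-product B-spline} is a product of $n$ such B-splines of arbitrary levels.

\begin{theorem}\label{thm:spline}
Under the assumptions of Theorem~\ref{thm:shift}, let $s\ne d-1$, $f\in\Bf^{-1,s}$, and $\Ac u=f$. For every $N\ge1$, there is a $u_N\in V$ which is, on each patch, a combination of at most $N$ tensor-product B-splines and satisfies
\[
\|u-u_N\|_{H^1(\Omega)}\lesssim N^{-\min\{s,d-1\}}\|f\|_{\Bf^{-1,s}}.
\]
In particular, patchwise smooth $A$ and $F$ lead to the rate $N^{-(d-1)}$ in every dimension.
\end{theorem}

\begin{proof}
Put $s_*:=\min\{s,d-1\}$ and $\frac1{\tau_*}:=s_*+\frac12$. By Theorem~\ref{thm:shift}, we may assume that $\|u\|_{\Bf^{1,s}}\le1$.

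\emph{Change of basis.} On each patch, the matrix which maps the coefficients of $u$ in the $H^1$-normalised $M$-regular basis to those in the $H^1$-normalised spline basis is bounded on $\ell^2$. By \eqref{eq:theta}, its columns arise from testing $(M-1)$-bumps with tensor products which have order $d-1$ in one direction and order $d$ in the others.

If $s<d-1$, Lemma~\ref{lm:coef} and interpolation show that this matrix is bounded on $\ell^\tau$. If $s>d-1$, then $M-1\ge d$, and Lemma~\ref{lm:coef} bounds the columns in $\ell^{\tau_*,\infty}$. Since $\tau<\tau_*<1$, this space has the equivalent quasi-norm $\sup_\Lambda(\#\Lambda)^{1/\tau_*-1/\tau}\|\cdot\|_{\ell^\tau(\Lambda)}$, whose $\tau$-th power is subadditive. So the matrix maps $\ell^\tau$ into $\ell^{\tau_*,\infty}$. From now on, $\psi_\bl$ denotes the spline wavelets. In both cases, we have obtained
\[
u_p=\sum_\bl c_{p,\bl}\psi^1_\bl,\qquad\|(c_{p,\bl})\|_{\ell^{\tau_*,\infty}}\lesssim1.
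\]

\emph{Gluing on one level.} We use a variant of the construction in \cite{SZ90}. Let $X_j:=\bigoplus_pS_j^{\otimes n}$. Let $\varphi^0_j,\varphi_j^1\in S_j$ be the two boundary B-splines, with $\varphi_j^a(a')=\delta_{a,a'}$ for $a,a'\in\{0,1\}$, and put $\pi_jg:=g-g(0)\varphi_j^0-g(1)\varphi^1_j$. For a face $E$ of any dimension and a spline $g$ of level $j$ on $E$, we define
\[
e_{j,E}\,g:=(\pi_j\otimes\dots\otimes\pi_j)g\cdot\prod_{y_w=a_w\text{ on }E}\varphi_j^{a_w}(y_w),
\]
where the first factor depends on the free coordinates of $E$. This function is continuous on $\overline\Omega$, and it vanishes on every face which does not contain $E$. On $\Omega_p$, every $v\in X_j$ satisfies $v_p=\sum_{E\subseteq\Omega_p}e_{j,E}(v_p|_E)$. We choose a patch $p(E)$ containing $E$ and put
\[
O_jv:=\sum_{E\not\subseteq\Gamma_D}e_{j,E}(v_{p(E)}|_E).
\]
Then $O_j$ projects $X_j$ onto $X_j\cap V$. It is uniformly bounded in $L$, since $\|\varphi^a_j\|_{L^2}\lesssim2^{-j/2}$ and $|g(a)|\lesssim2^{j/2}\|g\|_{L^2}$ on $S_j$.

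Let $\mathcal E$ be the set of $(n-1)$-dimensional faces which are interior or lie in $\Gamma_D$. For $E'\in\mathcal E$, let $[v]_{E'}$ be the jump or the trace of $v$, respectively. As $\Omega$ is Lipschitz, any two patches containing a face $E$ are joined by a chain of patches, in which neighbours share a face $E'\in\mathcal E$ containing $E$. Hence $v_p|_E-v_{p(E)}|_E$ is a signed sum of restrictions of jumps. The same holds for $v_p|_E$ if $E\subseteq\Gamma_D$. With the two inequalities just used, this yields linear maps $Q_{j,E'}$ into $X_j$ such that
\begin{equation}\label{eq:jump}
v-O_jv=\sum_{E'\in\mathcal E}Q_{j,E'}[v]_{E'},\qquad\|Q_{j,E'}g\|\lesssim2^{-j/2}\|g\|_{L^2(E')}.
\end{equation}
Both $O_j$ and $Q_{j,E'}$ map a product of B-splines of levels at most $j$ to a combination of $\Oc(1)$ tensor-product B-splines on each patch.

\emph{Summation over the levels.} Let $P_ju\in X_j$ be the patchwise truncation of $u$ to $|\bl|_\infty\le j$, and let $U_j:=O_jP_ju$. By \eqref{eq:jump} and the trace theorem, $U_j\to u$ in $L$. With the convention that all terms of level $j_0-1$ vanish, we have
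\begin{equation}\label{eq:tele}
U_j-U_{j-1}=O_j(P_j-P_{j-1})u+\sum_{E'\in\mathcal E}O_jQ_{j-1,E'}[P_{j-1}u]_{E'}.
\end{equation}
On a patch adjacent to $E'$, split $\bl$ into the normal index $\lambda_\nu$ and the tangential indices $\bl'$, and let $a\in\{0,1\}$ be the value of the normal coordinate on $E'$. The tangential coordinates of the adjacent patches agree. We truncate the identity $[u]_{E'}=0$ to $|\bl'|_\infty<j$ and obtain
\[
[P_{j-1}u]_{E'}=\sum_{\Omega_p\supseteq E'}\pm\sum_{|\bl'|_\infty<j\le|\lambda_\nu|}c_{p,\bl}\,2^{-|\lambda_\nu|}\psi_{\lambda_\nu}(a)\,\psi_{\bl'}.
\]
Thus \eqref{eq:tele} takes the form $U_j-U_{j-1}=\sum_\iota a_{j,\iota}g_{j,\iota}$, with terms of two types:
\begin{align*}
a_{j,\iota}&=c_{p,\bl},& g_{j,\iota}&=O_j\psi^1_\bl,\qquad|\bl|_\infty=j,\\
a_{j,\iota}&=2^{-(|\lambda_\nu|-j)/4}c_{p,\bl},& g_{j,\iota}&=\pm2^{(|\lambda_\nu|-j)/4-|\lambda_\nu|}\psi_{\lambda_\nu}(a)\,O_jQ_{j-1,E'}\psi_{\bl'}.
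\end{align*}
Each $g_{j,\iota}$ belongs to $X_j\cap V$ and consists of $\Oc(1)$ tensor-product B-splines. By \eqref{eq:weak}, the array $(a_{j,\iota})$ is bounded in $\ell^{\tau_*,\infty}$.

The scalar factor in the second type is $\Oc(2^{-j/2}2^{-(|\lambda_\nu|-j)/4})$, and it is nonzero for $\Oc(1)$ indices $\lambda_\nu$ per level. Hence the Cauchy--Schwarz inequality, the $L^2$-stability of the wavelets, and \eqref{eq:jump} give
\[
\Big\|\sum_\iota x_\iota g_{j,\iota}\Big\|\lesssim2^{-j}\|(x_\iota)\|_{\ell^2}.
\]
For $v_j\in X_j\cap V$, the patchwise norm equivalence and the discrete Hardy inequality yield
\[
\Big\|\sum_jv_j\Big\|^2_{H^1(\Omega)}\lesssim\sum_k4^k\Big(\sum_{j\ge k}\|v_j\|\Big)^2\lesssim\sum_j4^j\|v_j\|^2.
\]
So $(x_{j,\iota})\mapsto\sum x_{j,\iota}g_{j,\iota}$ is bounded from $\ell^2$ to $V$, and it maps $(a_{j,\iota})$ to $u$. Keeping the $N$ largest coefficients leaves an error $\lesssim N^{-s_*}$ and requires $\Oc(N)$ tensor-product B-splines. Rescaling $N$ proves the estimate.

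For the last assertion, we take $M\ge d+1$. A patchwise smooth $F$ is a finite combination of bumps, so it belongs to $\Bf^{0,s}$ for $s=d-\frac12$ by Lemma~\ref{lm:coef}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the Besov spaces of hybrid regularity form a scale of elliptic regularity on polytopes of any dimension, in which corners, edges, interfaces, and changes of the boundary condition cause no loss. For patchwise smooth coefficients and sufficiently regular wavelets, the rate at which the solution can be approximated is thus determined by the right-hand side alone. For smooth data, we recover the rate $N^{-(d-1)}$ of \cite{DS10,CDFS13}, now for general systems on polytopes in all dimensions.

Some questions remain open. We have not traced the dependence of the constants on $n$. The condition $A\in\Mf^\varrho$ is sufficient, and we do not claim that it is necessary. Finally, on general polytopes we have constructed conforming approximations, but no global Riesz basis.

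\end{document}
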